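\documentclass[aip,amsmath,amssymb,reprint,onecolumn]{revtex4-1}
\usepackage{amsthm,enumerate}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}

\begin{document}

\title{Symbolic partition in chaotic maps with a single singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $C^2$ diffeomorphism in any dimension, with any compactly supported ergodic measure of entropy $0<h<\log K$, has a generating partition into $K$ symbols whose boundaries are graphs, differentiable everywhere and $C^\infty$ except at one point. The construction uses no invariant manifold and allows any number of positive or zero Lyapunov exponents. It gives two-symbol partitions by one curve throughout the H\'enon family, and partitions of flows without a Poincar\'e section. It also makes an approximate partition exact by a change whose size is linear in the missing entropy.
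\end{abstract}

\maketitle

\begin{quotation}
A symbolic description of chaos loses information unless the partition is well placed. The usual remedy is to search for the folds of the dynamics, which is hard in high dimensions and has been checked mostly by computation. Here we show that the search can be avoided. A boundary with fine random teeth tells almost all orbits apart, and the remaining ambiguity is removed by smaller and smaller teeth that accumulate at one point.
\end{quotation}

\section{Introduction}

The practice of replacing an orbit by a string of symbols goes back to Hadamard's study of geodesics. It became quantitative when Kolmogorov and Sinai showed that the entropy $h$ of an invariant measure can be read from any generating partition. A partition is \emph{generating} if, outside a set of measure zero, distinct points have distinct two-sided itineraries. With $K$ symbols this requires $h\le\log K$. For interval maps the turning points are the natural boundaries. In higher dimensions one asks whether a comparably simple boundary exists, and how to produce it.

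For the H\'enon map, Grassberger and Kantz \cite{GK} proposed a curve through the primary homoclinic tangencies, although the choice of these points is ambiguous \cite{GP}. Other methods use periodic orbits \cite{DLBD} or time series \cite{KB}. Chai and Lan \cite{CL} dispensed with the stable manifold by locating folding points on the unstable manifold of a fixed point. They tested the resulting partitions numerically on two H\'enon maps and a three-dimensional map. They left three questions: whether a suitable fixed point is always available, how to treat several unstable directions, and how to partition a flow without a section. Later Koopman methods reach hyperchaotic maps \cite{LGL} and flows with sections \cite{LL}, again numerically. Reference \cite{LL} describes existence and construction for non-hyperbolic and high-dimensional systems as open.

The rigorous results are of three kinds. Geometric two-symbol codings of H\'enon maps are known for special parameters, such as the strongly dissipative parameters of Wang and Young \cite{WY,BS} and certain hyperbolic ones \cite{Men}. Markov codings exist for general non-uniformly hyperbolic maps and flows \cite{Sar,BO,BCLLY}, but their alphabets are countable. Finally, Krieger \cite{Kri} proved that an ergodic system with $h<\log K$ has a measurable generator with $K$ symbols. Denker and Keane \cite{Den,DK} developed versions with almost continuous codings. These theorems do not control the shape of the boundary.

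Here we obtain Krieger's number of symbols together with boundaries that are smooth off one point, for every $C^2$ diffeomorphism and every ergodic measure of positive entropy and compact support. To our knowledge this is new even for the H\'enon family. It removes the three restrictions of Ref.~\cite{CL} and replaces the numerical test by a proof. The proof borrows random coding from Shannon and from Slepian and Wolf \cite{Sha,SW}, and error intervals from the analysis of convolutional codes \cite{Vit}. Successive correction of a code is the standard route to generator theorems \cite{Kri,AW}. We also use Ma\~n\'e's partition \cite{Mane}, a recurrence estimate in the style of Ornstein and Weiss \cite{OW}, and generic projections as in probabilistic embedding theorems \cite{BGS}. The new step is to realize the code by the graph of a function.

Section II describes the scheme and states the theorem, which is proved in Section III. Section IV treats the H\'enon map, the three-dimensional map, the repair of approximate partitions, and flows. Section V summarizes the results and their limits.

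\section{Random combs and symbolic partition}

Throughout, $f$ is a $C^2$ diffeomorphism between open subsets of $\R^d$, $d\ge2$, and $\mu$ is an ergodic invariant probability with compact support $X$ and entropy $h>0$. We write $z_t=f^t(z)$ and let $L\ge2$ be a Lipschitz constant of $f$ and $f^{-1}$ on $X$. Given a unit vector $v$, we write $z=(u,y)$, where $u=z\cdot v$ and $y$ is the projection of $z$ to $v^\perp$. The binary entropy function is denoted by $H$.

Suppose that a misplaced boundary gives the same itinerary to two orbits on opposite sides of a fold. The orbits approach each other at most exponentially, so they stay apart on a fine scale for a long time. If the boundary has random teeth on that scale, every passage through the teeth is a new chance to separate them. We must show that these chances outnumber the competing orbits.

\medskip\noindent{\bfseries Remark I (thresholds).} A \emph{threshold} with $K$ symbols is a continuous map $\psi=(\psi_1<\dots<\psi_{K-1})$ from $v^\perp$ to $\R^{K-1}$. It defines the partition
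\[
P_\psi(z)=\#\{i:\ u>\psi_i(y)\}.
\]
For $K=2$ the cells are the two sides of one graph.

\medskip\noindent{\bfseries Remark II (jitters).} A \emph{jitter} is a finite list $\psi^1,\dots,\psi^q$ of $C^\infty$ thresholds with $K$ symbols, together with probabilities $p_1,\dots,p_q>0$. Draw $z$ from $\mu$, and draw independent indices $l_t$ from $p$. The \emph{noisy itinerary} is $S_t=P_{\psi^{l_t}}(z_t)$. It is ergodic, being a factor of the product of $(f,\mu)$ with a Bernoulli shift. We denote its entropy rate by $h^*$.

\medskip\noindent{\bfseries Remark III (combs).} A comb freezes a jitter in space. Fix $\gamma\in(0,1)$, let $n$ be large, and put
\[
\rho=e^{-\gamma n},\qquad m=\lfloor\gamma n/(4\log L)\rfloor .
\]
Tile $v^\perp$ by cubes of side $\rho$, called \emph{tiles}, and let $Q(z)$ be the tile containing $y(z)$. Translate the tiling so that $y(z)$ is within $\rho/n$ of a wall with probability $O(1/n)$; this holds on average over translations. Take a smooth partition of unity with $\pi_Q=1$ at the points of $Q$ farther than $\rho/n$ from the walls. Draw an independent index $\omega(Q)$ from $p$ for each tile. The \emph{comb} is the $C^\infty$ threshold
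\[
\varphi^\omega=\sum_Q\pi_Q\,\psi^{\omega(Q)} .
\]
A \emph{lifted comb} is any threshold lying componentwise between $\varphi^\omega$ and $\varphi^\omega+\rho$.

\medskip The scheme has four steps.
\begin{enumerate}[(1)]
\item Choose a direction $v$ and a jitter with $h^*>h$.
\item Choose small boxes of positive measure that converge to a point.
\item Freeze the jitter into a fine comb.
\item In each box in turn, replace the boundary by a finer comb.
\end{enumerate}

\begin{theorem}
For almost every direction $v$ the following holds. If a jitter with $K$ symbols has $h^*>h$, then for every $\tau>0$ there is a threshold $\varphi$ with $K$ symbols such that:
\begin{enumerate}[(a)]
\item $P_\varphi$ is generating for $\mu$;
\item the graphs of the $\varphi_i$ have $\mu$-measure zero, and they are $C^\infty$ except at one point of one graph, where that $\varphi_i$ is differentiable;
\item $\min_l\psi^l_i-\tau\le\varphi_i\le\max_l\psi^l_i+\tau$ for each $i$;
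\item $\mu(P_\varphi\ne P_{\psi^1})\le\sum_lp_l\,\mu(P_{\psi^l}\ne P_{\psi^1})+\tau$.
\end{enumerate}
In particular, a threshold satisfying (a) and (b) exists whenever $h<\log K$.
\end{theorem}

The last sentence follows from the rest. By placing the graphs above or below $X$, we get $K$ thresholds that give the constant labels $0,\dots,K-1$ on $X$. Chosen with equal probabilities, they form a jitter with $h^*=\log K$. Thus $\lfloor e^h\rfloor+1$ symbols suffice. Unless $e^h$ is an integer, no partition of any shape can do with fewer.

\section{Generating symbolic partition in $d$ dimensions}

We use the ergodic theorem, the Shannon--McMillan--Breiman theorem for countable partitions of finite entropy \cite{Chung}, and Ruelle's inequality \cite{Rue}, which bounds $h$ by the sum of the positive exponents. The \emph{name} of $z$ on an integer interval $I$ is the list of atoms containing $z_t$, $t\in I$. Its \emph{cylinder} is the set of points with that name.

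\subsection{Choice of the direction}

\begin{lemma}\label{dir}
For almost every $v$, almost every $z$ has the following properties.
\begin{enumerate}[(i)]
\item $\inf_{j\ge1}e^{\epsilon j}|y(z_j)-y(z)|>0$ for every $\epsilon>0$.
\item $Df^j(z)v$ is not parallel to $v$ for all large $j$.
\item Some sequence in $X\setminus\{z\}$ converges to $z$ with a limiting chord direction other than $\pm v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $h>0$, the measure has no atoms and periodic points form a null set. We first prove (i) with $|z_j-z|$ in place of $|y(z_j)-y(z)|$. We may assume $\epsilon<2\log L$. Take a finite partition $R$ with entropy rate $h_R>0$. Choose a compact subset of each atom so that their union $C$ has measure greater than $1-\theta$. Put $k=\lfloor\epsilon j/(2\log L)\rfloor$. If $|z_j-z|\le e^{-\epsilon j}$, then $|z_{j+t}-z_t|\le e^{-\epsilon j/2}$ for $0\le t<k$. For large $j$ this gives $R(z_{j+t})=R(z_t)$ whenever both points lie in $C$.

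Let $Y_j$ consist of the points with $|z_j-z|\le e^{-\epsilon j}$ that satisfy three further conditions:
\begin{itemize}
\item the cylinder on $[0,j)$ has measure at least $e^{-j(h_R+\theta)}$;
\item the cylinder on $[0,j+k)$ has measure at most $e^{-(j+k)(h_R-\theta)}$;
\item the orbit is outside $C$ at most $2\theta j$ times in $[0,j+k)$.
\end{itemize}
The last $k$ letters repeat the first $k$ with at most $2\theta j$ exceptions. Counting names therefore gives
\[
\mu(Y_j)\le\exp\bigl(-kh_R+j[3\theta+H(2\theta)+2\theta\log|R|]\bigr),
\]
which is summable for small $\theta$. Almost every point satisfies the three conditions for all large $j$. By the Borel--Cantelli lemma, $|z_j-z|>e^{-\epsilon j}$ eventually, and the claim follows.

Now fix a typical $z$ and choose $v$ at random. The sine of the angle between $v$ and $z_j-z$ is almost surely nonzero, and is below $j^{-2}$ with probability $O(j^{-2})$. Hence (i) holds for almost every $v$. Ruelle's inequality for $f$ and $f^{-1}$ gives a positive and a negative exponent. Thus $Df^j(z)$ is not a scalar matrix for large $j$, and its eigendirections form a null set. This gives (ii). Since $z$ is not isolated in $X$, (iii) fails for at most two vectors $v$. Fubini's theorem completes the proof.
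\end{proof}

We fix such a $v$ from now on. By (i) and Poincar\'e recurrence, every line $\{y=\text{const}\}$ has measure zero.

\begin{lemma}\label{two}
For every $\theta>0$ there are a compact set $C\subset X$ with $\mu(C)>1-\theta$, integers $1\le j_0\le\theta D$, and constants $r,c>0$ such that
\[
|z-z'|\le c\bigl(|y(z)-y(z')|+|y(z_j)-y(z'_j)|\bigr)
\]
whenever $z\in C$, $z'\in X$, $|z-z'|\le r$ and $j_0\le j\le D$.
\end{lemma}

\begin{proof}
Choose $j_0$ and $C$ so that Lemma \ref{dir}(ii) holds on $C$ for all $j\ge j_0$, and let $D=\lceil j_0/\theta\rceil$. The finitely many maps $z\mapsto(y(z),y(z_j))$, $j_0\le j\le D$, have injective derivatives on $C$. Compactness gives the inequality.
\end{proof}

We shall combine this lemma with a simple count. If no two elements of $J\subset I$ differ by a number in $[j_0,D]$, then any $D$ consecutive times contain at most $j_0$ of them. Hence
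\begin{equation}\label{sparse}
|J|\le\theta|I|+j_0 .
\end{equation}

\subsection{Counting the competing orbits}

Fix finitely many partitions $\A$ of finite entropy, finitely many Borel sets $E$, and a sequence of sets with $\mu(N_n)\to0$. Then there are sets of \emph{regular} points, of measure tending to one as $n\to\infty$, on which
\begin{equation}\label{reg}
\begin{gathered}
-\log\mu(\text{$\A$-cylinder of $z$ on $I$})=h(\mu,\A)|I|+o(n),\\
\#\{t\in I:z_t\in E\}=\mu(E)|I|+o(n),\qquad \#\{t\in I:z_t\in N_n\}=o(n),
\end{gathered}
\end{equation}
uniformly in $z$ and in the intervals $I\subset[-n,n]$. Indeed, the first two estimates hold in probability for the finitely many intervals with endpoints at multiples of $\lfloor\zeta n\rfloor$. Monotonicity in $I$ extends them to all intervals with error $O(\zeta n)$, and we let $\zeta\to0$ slowly. The third is Markov's inequality. In each argument below, regularity refers to all the partitions and sets used in that argument.

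The next lemma says that a name and two endpoints determine an orbit segment very accurately.

\begin{lemma}\label{ends}
Given $\epsilon>0$ and a finite partition, there is a countable refinement $\A$ of finite entropy with the following property. For large $n$, regular points $z,z'$ with the same $\A$-name on $I=[a,b]\subset[-n,n]$ satisfy
\[
\max_{t\in I}|z_t-z'_t|\le e^{\epsilon n}\max\bigl(|z_a-z'_a|,|z_b-z'_b|\bigr).
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the least positive exponent. Choose $0<s<\epsilon/7$ with $e^{\lambda-s}-s>e^s+s$. Split vectors as $w=w^++w^-$ along the Oseledets spaces of positive and nonpositive exponents. The Oseledets--Pesin reduction \cite{BP} gives, almost everywhere, measurable norms $\|w\|_z=\max(\|w^+\|_z,\|w^-\|_z)$ and a function $\Gamma\ge1$ such that
\[
\|Df\,w^+\|_{f(z)}\ge e^{\lambda-s}\|w^+\|_z,\qquad \|Df\,w^-\|_{f(z)}\le e^s\|w^-\|_z,
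\]
\[
|w|\le\|w\|_z\le\Gamma(z)|w|,\qquad \Gamma(f^{\pm1}z)\le e^s\Gamma(z).
\]
As $f$ is $C^2$, there is $r_0>0$ such that
\begin{equation}\label{taylor}
\|f(z+w)-f(z)-Df(z)w\|_{f(z)}\le s\|w\|_z\quad\text{if } |w|\le r_0/\Gamma(z).
\end{equation}

Choose $\Lambda=\{\Gamma\le\Gamma_0\}$ of positive measure, and let $\Lambda_k$ be its part with first return time $k$. Cut $\Lambda_k$ into $e^{O(k)}$ pieces of diameter at most $(r_0/\Gamma_0)(Le^s)^{-k}$. Kac's formula $\sum k\mu(\Lambda_k)=1$ shows that these pieces and $X\setminus\Lambda$ form a partition of finite entropy. Let $\A$ be its join with the given partition.

Put $w_t=z'_t-z_t$. By \eqref{reg}, the first visit $a'\in I$ of $z$ to $\Lambda$ has $a'-a=o(n)$. Before $a'$ the Lipschitz bound suffices. It also suffices if there is no visit, since then $|I|=o(n)$. For $t\in[a',b]$, the choice of the pieces, applied at the last visit to $\Lambda$, gives $|w_t|\le r_0/\Gamma(z_t)$. So \eqref{taylor} applies at all these times.

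If $\|w_t^+\|\ge\|w_t^-\|$, then $\|w^+_{t+1}\|\ge(e^{\lambda-s}-s)\|w_t\|$ and $\|w^-_{t+1}\|\le(e^s+s)\|w_t\|$. The inequality therefore persists until time $b$, and $\|w_t\|\le\|w_b\|$. Otherwise $w^-$ dominates throughout $[a',t]$, and $\|w_t\|\le(e^s+s)^{t-a'}\|w_{a'}\|\le e^{4sn}\|w_{a'}\|$. Since $\Gamma(z_t)\le\Gamma_0e^{2sn}$ on $[a',b]$, the total loss is at most $e^{6sn+o(n)}$.
\end{proof}

Now fix a jitter and $\gamma$. Take $\A$ from Lemma \ref{ends}, refining all the $P_{\psi^l}$, with $\epsilon=\gamma^2/(16\log L)$. Let $N_n$ be the set of $z$ for which at least one of the following holds:
\begin{itemize}
\item $y$ is within $\rho/n$ of a wall;
\item $\psi^l_i(y)<u\le\psi^l_i(y)+\rho$ for some $i,l$;
\item $Q(z_j)=Q(z)$ for some $1\le j\le2n$.
\end{itemize}
Then $\mu(N_n)\to0$. The second set decreases to the empty set, and for the third we use Lemma \ref{dir}(i) with exponent $\gamma/4$. Define the \emph{ideal label}
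\[
\hat P(z)=P_{\psi^{\omega(Q(z))}}(z).
\]
Every lifted comb assigns the label $\hat P$ outside $N_n$. Moreover, the tiles $Q(z_t)$ with $|t|\le n$ and $z_t\notin N_n$ are all distinct.

Suppose we are given sets $\Sigma_t\subset X$, $|t|\le n$, each covered by $O(n^2)$ sets of diameter $O(\rho)$. Call $t$ an \emph{anchor} of $z'$ if $z'_t\in\Sigma_t$. Call $z'$ \emph{near} if it has an anchor in $[-m,m]$, and \emph{far} otherwise. Since $\rho L^{2m}\le\rho^{1/2}$,
\begin{equation}\label{near}
\text{the near points lie in $O(n^3)$ sets whose images under $f^t$, $0\le t<m$, have diameter $O(\rho^{1/2})$.}
\end{equation}
The \emph{error interval} $I=[a,b]$ of a far point runs from its last anchor before $0$ to its first anchor after $0$. We take $a=-n$ or $b=n$ if the corresponding anchor does not exist. There are $O(n^2)$ possible intervals. Each has $|I|>2m$, so that $o(n)=o(|I|)$.

\begin{lemma}\label{classes}
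For large $n$, the regular far points with a given error interval $I$ and a given $\A$-name on $I$ split into at most $e^{4d\gamma|I|}$ classes such that any two members $z',z^*$ of a class satisfy
\begin{equation}\label{same}
\hat P(z'_t)=\hat P(z^*_t)\quad\text{for all $\omega$ and all $t\in I$ with $z^*_t\notin N_n$.}
\end{equation}
The classes do not depend on $\omega$.
\end{lemma}

\begin{proof}
Classify $z'$ by the cubes containing $z'_a$ and $z'_b$ in a grid of side $\rho e^{-2\epsilon n}$ in $\R^d$. By Lemma \ref{ends}, members of a class stay closer than $\rho/n$ on $I$. At the times in \eqref{same} they thus share a tile and an atom of $\A$, hence an ideal label. An anchored end allows $O(n^2e^{2d\epsilon n})$ cubes. Any other end allows $O(e^{d\gamma n+2d\epsilon n})$ cubes, and then $|I|>n$. Since $4d\epsilon n\le d\gamma|I|$, there are $O(n^4e^{3d\gamma|I|})$ classes.
\end{proof}

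Each comb must keep working after later combs have altered the labels on a set $E$. We call $z,z'$ \emph{$(P,E)$-confusable} if $P(z_t)=P(z'_t)$ at all times when both points are outside $E$. We call $(P,E)$ \emph{$\eta$-resolving} if there are an integer $M\ge1/\eta$ and a Borel set $G$ with $\mu(G)>1-\eta$ such that the following holds. For each $z\in G$, the points of $G$ confusable with $z$ lie in at most $e^{\eta M}$ sets whose images under $f^t$, $0\le t<M$, have diameter less than $\eta$. Neither notion depends on the values of $P$ on $E$.

\begin{lemma}\label{few}
For every $\delta>0$ there is $\eta>0$ with the following property. Let $(P,E)$ be $\eta$-resolving, and let $\A$ be any partition of finite entropy. For large $n$, the regular points confusable with a given regular $z$ have at most $e^{\delta|I|}$ different $\A$-names on any $I\subset[-n,n]$ with $|I|>2m$.
\end{lemma}

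\begin{proof}
Take a finite partition $R$ with $h(\mu,R)>h-\delta/2$, and $\theta<1/8$ with $2\theta+H(4\theta)+4\theta\log|R|<\delta/2$. Choose compact subsets of the atoms whose union $C'$ has measure greater than $1-\theta$. Let $\eta$ be smaller than $\theta$ and than the distances between these subsets.

Let $z'$ be regular and confusable with $z$. At most $2\eta|I|+o(n)$ times in $I$ have $z_t\notin G$ or $z'_t\notin G$. Some residue class modulo $M$ contains at most a fraction $1/M$ of them. Cut $I$ into blocks of length $M$ starting in that class. If a block starts at $t$ with $z_t,z'_t\in G$, then $z'_t$ lies in one of $e^{\eta M}$ sets determined by $z_t$. That set determines $R(z'_s)$ for each $s$ in the block with $z'_s\in C'$. At most $4\theta|I|$ times in $I$ are left undetermined.

The $R$-name of $z'$ is thus specified by the residue, the list of these blocks, one set per block, and the remaining positions and letters. There are at most
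\[
M\,2^{|I|/M}e^{\eta|I|}e^{H(4\theta)|I|}|R|^{4\theta|I|}\le e^{\delta|I|/2}
\]
possibilities. By \eqref{reg}, each regular $R$-cylinder contains at most $e^{(h-h(\mu,R))|I|+o(n)}\le e^{\delta|I|/2}$ regular $(\A\vee R)$-cylinders.
\end{proof}

In the next two proofs only finitely many tiles matter. The sets of points that have a confusable partner are analytic, hence measurable.

\subsection{The global comb}

\begin{proposition}\label{global}
Let a jitter have $h^*>h$. There are $\theta,\gamma>0$ such that, for every Borel set $E$ with $\mu(E)<\theta$ and every $\eta>0$, the following has probability tending to one as $n\to\infty$: the partition $P$ of every lifted comb makes $(P,E)$ $\eta$-resolving.
\end{proposition}

\begin{proof}
Put $\kappa=h^*-h$. Choose $\theta<1/10$ and $\gamma$ with
\[
H(5\theta)+5\theta\log K<\kappa/8,\qquad 4d\gamma<\kappa/8,
\]
and apply Lemma \ref{two} with this $\theta$. Let $\nu$ be the law of the noisy itinerary. Let $W(\cdot|z)$ be the law of $P_{\psi^l}(z)$ when $l$ is drawn from $p$. It is constant on the atoms of $\A$.

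\emph{Good words.} Call a word $S$ on $[-n,n]$ \emph{good} if
\begin{equation}\label{good}
\nu(S|_{I\setminus T})\le e^{-(h+\kappa/2)|I|}
\end{equation}
for every interval $I\subset[-n,n]$ with $|I|>2m$ and every $T\subset I$ with $|T|\le5\theta|I|$. For fixed $I$ and $T$, at most $e^{(h+\kappa/2)|I|}$ patterns violate \eqref{good}. Each has at most $K^{5\theta|I|}$ extensions to $I$, and there are at most $e^{H(5\theta)|I|}$ sets $T$. By \eqref{reg} for $\nu$, a regular word on $I$ has probability $e^{-(h+\kappa)|I|+o(n)}$. Hence $\nu(\text{good})\to1$.

\emph{Coupling.} Given $z$, put $S_t=\hat P(z_t)$ if $z_t\notin N_n$. At the other times in $[-n,n]$, draw $S_t$ independently from $W(\cdot|z_t)$. The tiles at the former times are distinct, so $S$ has law $\nu$ when $z$ has law $\mu$. Let $\Q=\{Q(z_t):|t|\le n\}$. Condition on a regular $z$, on $\omega|_\Q$, and on a good $S$. The indices outside $\Q$ remain independent with law $p$.

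\emph{Anchors.} For every $t$ take
\[
\Sigma_t=\{w\in C:\ Q(w)\in\Q\ \text{and}\ Q(f^jw)\in\Q\ \text{for some } j\in[j_0,D]\}.
\]
Cover $C$ by finitely many pieces of diameter at most $r$. By Lemma \ref{two}, a piece, a value of $j$ and two tiles confine $w$ to a set of diameter $O(\rho)$. So $\Sigma_t$ has the required cover.

Choose a representative $z^*$ of each class of Lemma \ref{classes}, with error interval $I$. Let $T^*$ be the set of $t\in I$ with $z^*_t\in N_n$ or $Q(z^*_t)\in\Q$. Consider the interior times with $z^*_t\in C$ and $Q(z^*_t)\in\Q$. No two of them differ by a number in $[j_0,D]$, for the earlier one would be an anchor. By \eqref{sparse} and \eqref{reg}, $|T^*|\le2\theta|I|+o(n)$. For $t\in I\setminus T^*$ the tiles $Q(z^*_t)$ are distinct and lie outside $\Q$. The labels $\hat P(z^*_t)$ at these times are therefore independent, with laws $W(\cdot|z^*_t)$.

\emph{Union bound.} Suppose that a member $z'$ of the class is confusable with $z$ for some lifted comb. Add to $T^*$ the times in $I$ when $z_t$ or $z'_t$ lies in $E\cup N_n$. The resulting set $T$ has $|T|\le5\theta|I|$, and \eqref{same} gives $\hat P(z^*_t)=S_t$ on $I\setminus T$. For a fixed $T\supset T^*$, this last event has probability $\prod_{t\in I\setminus T}W(S_t|z^*_t)$, which depends only on the $\A$-name $A$ of $z^*$ on $I$. Regular cylinders have $\mu(A)\ge e^{-h|I|-o(n)}$, so
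\[
\sum_{A\ \rm regular}\ \prod_{t\in I\setminus T}W(S_t|A_t)\le e^{h|I|+o(n)}\sum_A\mu(A)\prod_{t\in I\setminus T}W(S_t|A_t)=e^{h|I|+o(n)}\,\nu(S|_{I\setminus T}).
\]
Use \eqref{good} and sum over $T$, over the classes of each name, and over $I$. The probability that a regular far point is confusable with $z$ is at most
\[
\sum_I\exp\bigl([H(5\theta)+4d\gamma-\kappa/2]\,|I|+o(n)\bigr)\longrightarrow0 .
\]

Let $G$ be the set of regular $z$ with no such partner. The expectation of $\mu(G)$ over $\omega$ tends to one, so $\mu(G)>1-\eta$ with probability tending to one. By \eqref{near}, the definition of $\eta$-resolving holds with $M=m$ for large $n$.
\end{proof}

\subsection{The local comb}

The global comb leaves a short list of candidates for each orbit. A comb inside one small box reduces the list to one.

A \emph{site} consists of a smooth function $g$ on $v^\perp$, an open ball $V\subset v^\perp$ and a number $\Delta>0$ such that the box
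\[
B=\{y\in V',\ |u-g(y)|<\Delta\}
\]
has positive measure. Here $V'$ is the concentric ball of half the radius.

We shall make graphs null by a \emph{generic lift}. If $\zeta\ge0$ is continuous, the graphs of $g+s\zeta$ over $\{\zeta>0\}$ are disjoint for different $s$. Hence all but countably many of them have measure zero.

\begin{proposition}\label{local}
Every site has constants $\theta,\eta>0$ with the following property. Let $\varphi$ be a $C^\infty$ threshold with null graphs. Assume that on $V$ its $i$th component equals $g$ and the others differ from $g$ by more than $2\Delta$. Let $(P_\varphi,E)$ be $\eta$-resolving, where $E\supset\{y\in V\}$, and let $E'\subset E$ have $\mu(E')<\theta$.

Then for every $\eta'>0$ one can change $\varphi_i$ on a compact subset of $V$, by at most $2\Delta$, to obtain a $C^\infty$ threshold $\varphi'$ with null graphs such that $(P_{\varphi'},E')$ is $\eta'$-resolving. Moreover, the associated set $G$ can be chosen so that confusable points of $G$ are within $\eta'$ of each other.
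\end{proposition}

\begin{proof}
Put $\beta=\mu(B)$, and take $C,j_0,D,r,c$ from Lemma \ref{two} with tolerance $\beta/8$. Choose levels $-\Delta=x_1<\dots<x_q=\Delta$ with gaps less than $r/2$. Put
\[
\sigma=\beta/(6q),\qquad \theta=\sigma/5,\qquad 4d\gamma=\sigma/32,
\]
and take $\eta$ from Lemma \ref{few} with $\delta=\sigma/32$. These constants depend only on the site.

Let $0\le\chi\le1$ be smooth, compactly supported in $V$, and equal to one near the closure of $V'$. Use the jitter that replaces $\varphi_i$ by $\varphi_i+x_l\chi$ with probability $1/q$. Let $\varphi'$ be its comb, with the $i$th component lifted by $s\chi$ for a generic $0<s<\min(\rho,\Delta)$.

Fix a regular $z$. Let $\Sigma_t$ be the closed ball in $X$ of radius $2c\sqrt d\,\rho$ about $z_t$. Since $P_{\varphi'}=P_\varphi$ outside $E$, a point that is $(P_{\varphi'},E')$-confusable with $z$ is also $(P_\varphi,E)$-confusable with $z$. The latter condition does not involve $\omega$. By Lemmas \ref{classes} and \ref{few}, for each $I$ at most $e^{\sigma|I|/16}$ classes contain such a point. Fix one of them, with a representative $z^*$.

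Call an interior time $t$ of $I$ \emph{useful} if $z_t\in B\cap C$, both $z_t$ and $z^*_t$ are outside $N_n$, and
\[
Q(z_t)\ne Q(z^*_t)\quad\text{or}\quad|z_t-z^*_t|>r .
\]
Consider the interior times with $z_t\in C$ at which both alternatives fail. No two differ by a number in $[j_0,D]$, since Lemma \ref{two} would make the earlier one an anchor. By \eqref{sparse} and \eqref{reg}, there are at least $(\beta-\beta/8-\beta/8)|I|-o(n)\ge\beta|I|/2$ useful times.

At a useful time, $\hat P(z_t)\ne\hat P(z^*_t)$ with probability at least $1/q$. If the tiles differ, the levels $-\Delta$ and $\Delta$ give $z_t$ two different labels, and one of them disagrees with the label of $z^*_t$. If the tiles coincide and $n$ is large, then $\chi=1$ at both points and their heights $u-g(y)$ differ by more than $r/2$. One height lies in $(-\Delta,\Delta)$, so some level separates the two.

Over the useful times the tiles $Q(z_t)$ are distinct, and so are the tiles $Q(z^*_t)$. Each set $\{Q(z_t),Q(z^*_t)\}$ thus meets at most two others. We can select at least $\beta|I|/6$ useful times for which these sets are disjoint. At the selected times the disagreements are independent events, and their expected number is at least $\sigma|I|$. By Chernoff's bound, fewer than $\sigma|I|/2$ occur with probability at most $e^{-\sigma|I|/8}$.

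Suppose that a member $z'$ of the class is $(P_{\varphi'},E')$-confusable with $z$. By \eqref{same}, a disagreement at a useful time then requires $z_t$ or $z'_t$ to lie in $E'\cup N_n$. There are at most $2\theta|I|+o(n)<\sigma|I|/2$ such times. Consequently, $z$ has a regular far confusable partner with probability at most $\sum_Ie^{-\sigma|I|/16}$, which tends to zero.

For large $n$, we can therefore choose $\omega$ so that the regular points without such a partner form a set $G$ of measure greater than $1-\eta'$. Confusable points $z,z'\in G$ satisfy $|z_t-z'_t|=O(\rho^{1/2})$ for $0\le t<m$. This gives both conclusions, with $M=m$.
\end{proof}

\subsection{Proof of the theorem}

\emph{The singular point.} If the partitions $P_{\psi^l}$ all agreed almost everywhere, we would have $h^*\le h$. So for some $i,l,l'$ the set $\{\psi^l_i(y)<u\le\psi^{l'}_i(y)\}$ has positive measure. Choose in it a point $z_*=(u_*,y_*)\in X$ satisfying Lemma \ref{dir}(iii), and let $(u^k,y^k)\to z_*$ be the corresponding sequence in $X$.

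Some convex combination of $\psi^l$ and $\psi^{l'}$ has $i$th component equal to $u_*$ at $y_*$. Add to all its components a suitable linear function of $y-y_*$ and a generic multiple of $|y-y_*|^2$. Since the limiting chord is not parallel to $v$, we obtain a smooth threshold $\tilde\psi$ with null graphs such that $g=\tilde\psi_i$ satisfies
\[
\Delta_k:=|u^k-g(y^k)|+|y^k-y_*|^2=o(|y^k-y_*|).
\]

\emph{The sites.} Let $\theta_0$ be the constant of Proposition \ref{global}. For a ball $U_k$ centered at $y_*$, write $E_k=\{y\in U_k\}$. Its measure tends to zero with the radius. Choose $U_0$ so small that $\mu(E_0)<\min(\theta_0,\tau/2)$ and $\tilde\psi$ satisfies (c) on $U_0$ with $\tau/4$ in place of $\tau$. Let $U_0'$ be the concentric ball of half the radius. After discarding finitely many points, $2\Delta_k$ is smaller than $\tau/2$ and than the gaps between the components of $\tilde\psi$ on $U_0$.

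Passing to a subsequence, choose inductively:
\begin{itemize}
\item a ball $V_k\subset U_{k-1}\cap U_0'$, centered at $y^k$, of radius at most $|y^k-y_*|/2$;
\item the constants $\theta_k,\eta_k$ of Proposition \ref{local} for the site $(g,V_k,\Delta_k)$;
\item a ball $U_k$ disjoint from $V_k$, of at most half the radius of $U_{k-1}$, with $\mu(E_k)<\theta_k$.
\end{itemize}
The box of each site has positive measure, because it is a neighborhood of $(u^k,y^k)\in X$. All these choices are made before any comb is drawn.

\emph{The first threshold.} Apply Proposition \ref{global} with $E_0$ and $\eta_1$. The random variable $\mu(\hat P\ne P_{\psi^1})$ has mean $\sum_lp_l\mu(P_{\psi^l}\ne P_{\psi^1})$. By Markov's inequality, it exceeds this mean by at most $\tau/4$ with probability bounded away from zero. For large $n$ we can thus choose a comb with this property and the conclusion of the proposition, and with $\rho<\tau/4$ and $\mu(N_n)<\tau/4$. Lift it by a generic constant in $(0,\rho)$.

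Let $0\le\chi_0\le1$ be smooth, supported in $U_0$, and equal to one on $U_0'$. Define $\varphi^0$ as $1-\chi_0$ times the lifted comb, plus $\chi_0\tilde\psi$, plus $s\chi_0(1-\chi_0)$ in each component, for a generic $0<s<\tau/4$. This threshold has null graphs and equals $\tilde\psi$ on $U_0'$. Only labels in $E_0$ were changed, so $(P_{\varphi^0},E_0)$ is $\eta_1$-resolving.

\emph{The limit.} For $k=1,2,\dots$, apply Proposition \ref{local} to $\varphi^{k-1}$ at the $k$th site, with $E=E_{k-1}$, $E'=E_k$ and $\eta'=\min(\eta_{k+1},2^{-k})$. This is allowed because the $V_k$ are disjoint, so $\varphi^{k-1}=\tilde\psi$ on $V_k$. We obtain thresholds $\varphi^k$ and sets $G_k$ with $\mu(G_k)>1-2^{-k}$. Put $\varphi=\lim\varphi^k$.

Near each $y\ne y_*$ the sequence is eventually constant, so $\varphi$ is smooth there. Only the $i$th component has changed since $\varphi^0$. On $V_k$ we have $|\varphi_i-g|\le2\Delta_k=o(|y-y_*|)$, and elsewhere in $U_0'$ we have $\varphi_i=g$. Thus $\varphi_i$ is differentiable at $y_*$. Each graph lies in a countable union of null graphs. This proves (b). Statement (c) follows from the bounds on $\tilde\psi$, the lifts and $\Delta_k$. Statement (d) holds because $P_\varphi=\hat P$ outside $N_n\cup E_0$, where $\hat P$ and $N_n$ belong to the global comb.

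Finally, $P_\varphi=P_{\varphi^k}$ outside $E_k$. Two points with the same $P_\varphi$-itinerary are therefore $(P_{\varphi^k},E_k)$-confusable for every $k$. If both lie in $\liminf G_k$, their distance is at most $2^{-k}$ for all large $k$, so they coincide. The set $\liminf G_k$ has full measure, which proves (a). \qed

\section{Symbolic partition in the H\'enon map, a 3D map and flows}

In this section $v$ is any direction of the full-measure set in the theorem.

\subsection{The H\'enon map and a 3D map}

\begin{corollary}
Let $f(x,y)=(1-ax^2+y,\,bx)$, with any real $a,b\ne0$. Every ergodic measure of positive entropy, with at most one exception, has a generating partition into the two sides of a single curve. The curve has measure zero and is the graph of a differentiable function that is $C^\infty$ except at one point.
\end{corollary}

\begin{proof}
The nonwandering set is compact and the topological entropy is at most $\log2$ \cite{FM}. The extension of $f$ to $\mathbb C^2$ has exactly one invariant probability of entropy $\log 2$ \cite{BLS}. Every other ergodic measure has $h<\log2$, and the theorem applies with $K=2$.
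\end{proof}

The exception arises only when the real map has the maximal entropy $\log2$, and then three symbols suffice. The direction $v$ may be taken arbitrarily close to the $x$-axis. No assumption on the dissipation or on the strength of the folding is needed.

The three-dimensional map of Gonchenko and Gonchenko \cite{GG} studied in Ref.~\cite{CL} is a polynomial diffeomorphism with constant Jacobian $b\ne0$. The theorem gives a two-symbol partition by one surface for each of its compactly supported ergodic measures with $0<h<\log2$. By Ruelle's inequality, $h<\log 2$ holds whenever the positive exponents add up to less than $\log2\approx0.693$. The exponents reported by Chai and Lan for their three examples are about $0.419$, $0.263$ and $0.157$.

\subsection{Repair of an approximate partition}

A partition computed from folding points has finite resolution. Suppose it is given by a smooth threshold $\psi$ with $K$ symbols. A smooth graph of bounded slope remains one after a small rotation of the axes, so the restriction on $v$ is harmless. Put
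\[
h_0=h(\mu,P_\psi),\qquad\delta=h-h_0 .
\]
When $h$ equals the Lyapunov exponent, $\delta$ is the limiting discrepancy in the entropy test of Refs.~\cite{GK,CL}.

\begin{corollary}\label{repair}
If $h<\log K$, then for every $\tau>0$ there is a threshold $\varphi$ with $K$ symbols that satisfies (a), (b) and
\[
\mu(P_\varphi\ne P_\psi)\le\Bigl(1-\frac1K\Bigr)\frac{\delta}{\log K-h_0}+\tau .
\]
\end{corollary}

\begin{proof}
Take $\alpha<1$ slightly larger than $\delta/(\log K-h_0)$. Use $\psi^1=\psi$ with probability $1-\alpha$, and each constant labeling with probability $\alpha/K$. Condition on the times at which $\psi^1$ is used, and apply the chain rule for entropy. Each such time contributes at least $h_0$, and each other time contributes $\log K$. Hence $h^*\ge(1-\alpha)h_0+\alpha\log K>h$. The sum in (d) equals $\alpha(1-1/K)$.
\end{proof}

For fixed $h<\log K$ this bound is optimal up to a logarithm. Indeed, if a generator with $K$ symbols differs from $P_\psi$ on a set of measure $\alpha$, then Fano's inequality gives $\delta\le H(\alpha)+\alpha\log(K-1)$. With one more symbol, the original boundaries need hardly move at all.

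\begin{corollary}
Let $g^-<g^+$ be smooth functions. Suppose that the closed slab between their graphs misses the graphs of $\psi$, and that $\mu(g^-<u\le g^+)>\delta/\log2$. For every $\tau>0$ there is a threshold with $K+1$ symbols satisfying (a) and (b). Of its components, $K-1$ are uniformly within $\tau$ of those of $\psi$, and the remaining one lies between $g^--\tau$ and $g^++\tau$.
\end{corollary}

\begin{proof}
Insert $g^-$ or $g^+$ into $\psi$, each with probability $1/2$. The noisy itinerary determines the $P_\psi$-itinerary. Given $z$, it also contains an independent fair bit at each visit to the slab. Therefore $h^*\ge h_0+\mu(g^-<u\le g^+)\log2>h$, and (c) applies.
\end{proof}

\subsection{Flows}

\begin{corollary}
Let a $C^2$ flow in $\R^d$ have a compactly supported ergodic measure of entropy $h_1>0$ per unit time. For all but countably many $T\in(0,(\log2)/h_1)$, there is a single hypersurface as in (b) whose two sides form a generating partition for the time-$T$ map.
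\end{corollary}

\begin{proof}
The time-$T$ map is ergodic for all but countably many $T$ \cite{PS}, and its entropy is $Th_1<\log2$ \cite{Abr}. The theorem allows zero exponents, so it applies with $K=2$.
\end{proof}

One bit recorded every $T$ time units thus determines almost every trajectory, including its phase along the flow.

\section{Conclusion}

We have shown that the smallest alphabet allowed by Krieger's theorem is compatible with a boundary that is a differentiable graph, smooth except at one point. The construction needs no fixed point, no invariant manifold and no Poincar\'e section, and it does not depend on the number of unstable directions. The folding points of Chai and Lan remain useful as a starting point: by Corollary \ref{repair}, the less entropy an initial partition misses, the smaller the change that makes it exact.

The result has three limits. First, the partition depends on the measure and separates almost all orbits, not all of them. Second, the boundary oscillates rapidly. We do not claim that it is $C^1$ at the singular point, or that the curve through the primary tangencies is itself generating. Third, each scale $n$ is only shown to exist. Explicit scales would require rates in the ergodic theorems used in \eqref{reg}, and finding them for physical measures is a natural next step.

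\section*{Data Availability Statement}
This work is theoretical. No data were created and no computations were run.

\end{document}
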